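\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\lopt}{\lambda_{\rm opt}}

\begin{document}
\title{\Large\bf Staffing many-server systems with admission control\\ and retrials at an arbitrary rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Janssen and van Leeuwaarden found a refined square-root staffing rule for an $s$-server system with admission control and retrials. Its optimality gap is $O(s^{-1/2})$ under the approximation that retrials form an independent Poisson stream. We remove this approximation. For the actual retrial queue we expand the optimal load to all orders in $s^{-1/2}$, uniformly over bounded retrial rates $\mu>0$. In this queue the earlier rule keeps its gap if and only if $\mu=O(1/s)$, and for fixed $\mu$ it overloads the system by an amount of order $\sqrt s$. For the classical $M/M/s$ retrial queue we also prove that the flow of retrials increases strictly with $\mu$, so that Cohen's equation always underestimates it.

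\medskip\noindent{\bf Keywords}: retrial queues, QED regime, admission control, square-root staffing, optimality gap, Poisson equation

\medskip\noindent{\bf AMS Subject Classification}: 60K25, 90B22, 41A60.
\end{abstract}

\section{Introduction}

The operator of a large service system wants to keep the servers busy and yet turn few customers away. Both aims are met in the Quality-and-Efficiency-Driven (QED) regime \cite{hw}, where $s$ servers are offered a load $\lambda=s-\gamma\sqrt s$. Borst, Mandelbaum and Reiman \cite{bmr} made this regime into a method for dimensioning. Janssen and van Leeuwaarden \cite{jl} extended the method to a system in which admission depends on the queue length and rejected customers try again.

If each rejected customer retries at rate $\mu$, this system is a two-dimensional Markov chain without a tractable stationary distribution. In \cite{jl} the chain is replaced by the \emph{retrials see time averages} (RTA) approximation, which treats the retrials as an independent Poisson stream. The approximation is motivated by Cohen's limit $\mu\downarrow0$ at fixed $s$ \cite{cohen}, and $\mu$ does not appear in it. In this paper we solve the staffing problem for the chain itself.

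\medskip\noindent{\bf Square-root staffing.}
Let $\lopt$ be the load at which the rejection probability first exceeds the target $\eps/\sqrt s$. Under the RTA approximation, \cite[Theorem 8]{jl} gives an explicit rule $\lambda_\circ=s-\gamma_\circ\sqrt s+r_\circ$ that differs from the optimal load by $O(s^{-1/2})$. Such a difference is called an optimality gap. We show that the actual system also obeys a square-root rule, but with a larger coefficient $\gamma_*=\gamma_*(\eps,\mu)$.

\medskip\noindent{\bf Refined staffing.}
Our main result, Theorem \ref{thm:staff}, is that for every $M$
\begin{equation}\label{intro1}
\lopt=s-\gamma_*\sqrt s+\sum_{j=0}^{M-1}r_j\,s^{-j/2}+O(s^{-M/2}),
\end{equation}
uniformly in $\mu\in(0,\bar\mu]$, for any finite $\bar\mu$. Thus $\mu$ may be fixed or may tend to zero at any speed. The choice $M=1$ gives a rule with gap $O(s^{-1/2})$ in the actual system. The admission policy does not affect $\gamma_*$, and it enters $r_0$ through one explicit additive constant.

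\medskip\noindent{\bf The influence of the retrial rate.}
The uniformity in $\mu$ lets us measure the error of the RTA approximation. Theorem \ref{thm:gap} gives
\[
\lambda_\circ-\lopt=\kappa\mu\sqrt s+O(\mu^2\sqrt s+s^{-1/2})
\]
with an explicit $\kappa=\kappa(\eps)>0$. The neglected effect is therefore as large as the refinement $r_\circ$ once $\mu$ is of order $s^{-1/2}$.

\medskip\noindent{\bf Overview of the paper.}
The QED analyses of retrials in \cite{ajl,jl,mathijsen} rest on Cohen's fixed-point equation, and \cite{amz} singles out the refinement of the RTA approximation as a problem of special interest. Corrected approximations and optimality gaps of all orders are known for systems with admission control but no retrials \cite{jls,sbjl}, where the stationary distribution is explicit.

Our limiting equations are those of a degenerate reflected diffusion in two dimensions. For $\mu=1$ this is the diffusion limit of the join-the-shortest-queue system \cite{eg}. For that system Braverman proved steady-state convergence \cite{br20} and the rate $O(s^{-1/2})$ \cite{br22}. We use the generator comparison method \cite{gurvich,bd}, which we iterate in the spirit of \cite{bdf}. From \cite{br22} we take the idea of estimating differences of the solution to the Poisson equation of the chain. The new ingredient is that differences of \emph{every} order satisfy a triangular system with a minimum principle, which gives bounds that are uniform as $\mu\downarrow0$. Our contributions are the following.
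\begin{itemize}
\item[(i)] In the $M/M/s$ retrial queue, the flow of retrials increases strictly with $\mu$, for all $s$ and $\lambda<s$ (Theorem \ref{thm:cohen}).
\item[(ii)] The rejection and delay probabilities of the actual system have complete QED expansions (Theorem \ref{thm:qed}).
\item[(iii)] The optimal load satisfies \eqref{intro1}, under weaker conditions on the policy than in \cite{jl} (Theorem \ref{thm:staff}).
\item[(iv)] We find the exact range of validity of the RTA rule (Theorem \ref{thm:gap}).
\end{itemize}
For $\mu>0$ the coefficients in \eqref{intro1} are defined through boundary value problems that do not involve $s$. We do not have closed forms for them.

Sections \ref{sec:model}--\ref{sec:dim} contain the model and the results, and Sections \ref{sec:pcohen}--\ref{sec:pdim} contain the proofs. The supporting moment estimates are proved in the appendix.

\section{Model description}\label{sec:model}

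The model is that of \cite{jl}. There are $s$ servers, service times are exponential with mean one, and new customers form a Poisson stream of rate $\lambda<s$. An attempt to enter succeeds if a server is free. If all servers are busy and $i\ge0$ customers are waiting, it succeeds with probability $p_i$. The policy $(p_i)_{i\ge0}$ does not depend on $s$. A rejected customer joins an orbit and makes new attempts at rate $\mu>0$ until one succeeds. Put
\[
q_0=1,\qquad q_i=p_0\cdots p_{i-1},\qquad F(z)=\sum_{i\ge1}q_iz^i .
\]
Our only assumption on the policy, in force throughout, is
\begin{equation}\label{condP}
P:=\limsup_{i\to\infty}q_i^{1/i}<1 .
\end{equation}
Theorem 8 of \cite{jl} assumes in addition that $F(1/P-0)=\infty$ and that the rejection probability is monotone in the load. The case $p_0=0$ is the classical $M/M/s$ retrial queue.

Let $k$ be the number of customers in service or waiting, and $n$ the number in orbit. With $p(k)=1$ for $k<s$ and $p(s+i)=p_i$, the generator is
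\begin{align*}
\cA f(k,n)={}&\lambda p(k)[f(k+1,n)-f(k,n)]+\lambda(1-p(k))[f(k,n+1)-f(k,n)]\\
&+\mu n\,p(k)[f(k+1,n-1)-f(k,n)]+\min(k,s)[f(k-1,n)-f(k,n)].
\end{align*}
We discard the levels $k=s+i$ with $q_i=0$. The chain is then irreducible and positive recurrent (Lemma \ref{lem:mom}). Let $(C,N)$ have its stationary distribution, and let $\Omega=\mu\E N$ be the flow of retrials. The balance of the orbit reads
\begin{equation}\label{balance}
\Omega=\E[(\lambda+\mu N)(1-p(C))].
\end{equation}
We study
\[
R=\frac{\Omega}{\lambda+\Omega},\qquad R_1=\E[1-p(C)],\qquad D=\PP(C\ge s).
\]
These are the fraction of all attempts that are rejected, the fraction of first attempts that are rejected, and the probability that all servers are busy. The RTA approximation does not distinguish $R$ from $R_1$. For $p_0=0$ it replaces $\Omega$ by the unique solution $\Omega_0$ of Cohen's equation
\begin{equation}\label{cohen}
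\Omega_0=(\lambda+\Omega_0)B(s,\lambda+\Omega_0),
\end{equation}
where $B$ is the Erlang B formula; see \cite{cohen,ajl}.

\begin{thm}[Cohen's equation underestimates retrials]\label{thm:cohen}
Let $p_0=0$, $s\ge1$ and $0<\lambda<s$. Then $\Omega$ is differentiable in $\mu>0$, and
\[
\frac{\partial\Omega}{\partial\mu}\ge\frac\lambda s\,D>0,\qquad \lim_{\mu\downarrow0}\Omega=\Omega_0 .
\]
In particular, $\Omega>\Omega_0$ and $R>B(s,\lambda+\Omega_0)$ for every $\mu>0$.
\end{thm}

The limit is classical \cite{cohen,ft}. It is also known that faster retrials make the orbit smaller \cite{ft,shin}. Theorem \ref{thm:cohen} says that the product $\mu\E N$ nevertheless grows.

\section{QED limits}\label{sec:qed}

We use the scaling
\[
\delta=s^{-1/2},\qquad\lambda=s-\gamma\sqrt s,\qquad x=\delta(s-k)^+,\qquad w=\mu\delta n,\qquad\omega=1+x+w,
\]
and write $X,W$ for the stationary values of $x,w$. Thus $\Omega/\sqrt s=\E W$.

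Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and $G=\varphi/\Phi$. We recall from \cite{ajl} that $G$ decreases from $\infty$ to $0$, that $\beta+G(\beta)$ increases from $0$ to $\infty$, and that
\begin{equation}\label{Gprime}
G'(\beta)=-G(\beta)(\beta+G(\beta))\in(-1,0).
\end{equation}
So for $\gamma>0$ the equation $a=G(\gamma-a)$ has a unique solution $a_\infty(\gamma)>0$, and $a_\infty(\gamma)\to\infty$ as $\gamma\downarrow0$. This is the QED limit of $\Omega/\sqrt s$ under the RTA approximation \cite[Theorem 4]{jl}.

Let $\cC$ be the space of smooth functions of $(x,w)\in[0,\infty)^2$ for which each partial derivative, including that of order zero, is $O(\omega^m)$ for some $m$. A subset of $\cC$ is \emph{bounded} if, for each derivative, one exponent and one constant serve for all its members. Put
\[
\cL=\partial_x^2+(\gamma-x-w)\partial_x-\mu w\,\partial_w,\qquad\cB=\partial_x+\mu\,\partial_w .
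\]

\begin{prop}[Limiting problem]\label{prop:bvp}
Let $\gamma>0$ and $\mu\ge0$, and let $h(x,w)$ and $b(w)$ belong to $\cC$. There is exactly one number $c$ for which
\begin{equation}\label{bvp}
\cL g-w\psi=c-h,\qquad g(0,w)=0,\qquad g_x(0,w)+\psi(w)=-b(w)
\end{equation}
has a solution $g(x,w),\psi(w)$ in $\cC$. It has the form $c=\pi(h)+\nu(b)$, where $\pi$ and $\nu$ are positive linear functionals that depend on $(\gamma,\mu)$. If $h,b$ range over a bounded set and $(\gamma,\mu)$ over a compact subset of $(0,\infty)\times[0,\infty)$, then $c$ is bounded and $g,\psi$ can be chosen in a bounded set.
\end{prop}

For $\mu>0$, the function $f=g+\mu^{-1}\int_0^w\psi$ satisfies $\cL f=c-h$, with $\cB f=-b$ at $x=0$. This is the Poisson equation of a diffusion with generator $\cL$ that is reflected in the direction $(1,\mu)$. One may think of $\pi$ as its stationary law and of $\nu$ as its boundary measure, but the proofs do not use this. The form \eqref{bvp} has the advantage of remaining regular at $\mu=0$.

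With $(g,\psi)$ a solution of \eqref{bvp} for $h=w$ and $b=0$, define
\begin{equation}\label{h1}
h_1=\tfrac12\big[w(\cB^2g+\mu\psi')-(\gamma+x)g_{xx}\big].
\end{equation}

\begin{thm}[QED expansions with retrials]\label{thm:qed}
There are functions $a_j(\gamma,\mu)$ on $(0,\infty)\times[0,\infty)$ such that, for every $M$,
\[
\frac{\Omega}{\sqrt s}=\sum_{j=0}^{M-1}a_j(\gamma,\mu)\,s^{-j/2}+O(s^{-M/2}),\qquad s\to\infty,
\]
uniformly for $\gamma$ in compact subsets of $(0,\infty)$ and for bounded $\mu>0$. The quantities $\sqrt sR$, $\sqrt sR_1$ and $\sqrt sD$ have expansions of the same kind, with leading terms $a_0$, $a_0$ and $(1+F(1))a_0$. Furthermore,
\begin{equation}\label{a01}
a_0=\pi(w),\qquad a_1=\pi(h_1)+\big(F(1)+\tfrac12\big)\pi(g_x).
\end{equation}
The function $a_0$ does not depend on the policy. It is differentiable, with
\begin{equation}\label{deriv}
\partial_\gamma a_0=\pi(g_x)<0,\qquad\partial_\mu a_0=-\pi(wg_w)\ge0,
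\end{equation}
and $a_\infty(\gamma)=a_0(\gamma,0)\le a_0(\gamma,\mu)\le(1+\mu)/\gamma$.
\end{thm}

\section{Dimensioning problems}\label{sec:dim}

We now pose Problem 2 of \cite{jl} for the actual system.

\medskip\noindent{\bf Problem.} Given $s,\mu$ and $\eps>0$, and with $Y=R$ or $Y=R_1$, find
\[
\lopt=\inf\{\lambda\in(0,s):\sqrt s\,Y>\eps\}.
\]
If $Y$ is continuous and strictly increasing in $\lambda$, this is the solution of $\sqrt sY=\eps$. We do not assume such monotonicity. By Theorem \ref{thm:qed}, for each $\mu\ge0$ there is a unique $\gamma_*=\gamma_*(\eps,\mu)>0$ with $a_0(\gamma_*,\mu)=\eps$, and it is nondecreasing in $\mu$.

\begin{thm}[Asymptotic dimensioning at an arbitrary retrial rate]\label{thm:staff}
Let $\eps>0$ and $\bar\mu<\infty$. There are coefficients $r_j=r_j(\eps,\mu)$, bounded for $0<\mu\le\bar\mu$, such that for every $M\ge0$
\[
\lopt=s-\gamma_*\sqrt s+\sum_{j=0}^{M-1}r_j\,s^{-j/2}+O(s^{-M/2}),\qquad s\to\infty,
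\]
uniformly in $0<\mu\le\bar\mu$. With $\pi$, $g$ and $h_1$ taken at $(\gamma_*,\mu)$,
\begin{equation}\label{r0}
r_0=F(1)+\frac12+\frac{\pi(h_1)+\gamma_*\eps-m_2}{\pi(g_x)},\qquad
m_2=\begin{cases}\eps^2,&Y=R,\\ \pi(w^2),&Y=R_1.\end{cases}
\end{equation}
\end{thm}

Only the term $F(1)$ in \eqref{r0} depends on the policy. So, whatever the retrial rate, an admission policy raises the optimal load above that of the $M/M/s$ retrial queue by $F(1)+O(s^{-1/2})$.

The restriction to bounded $\mu$ cannot be dropped. Take $p_0=0$ and $Y=R$. The departure rate is at most $\min(k+n,s)$, so $C+N$ stochastically dominates the number of customers in the $M/M/s$ queue. Since $N\ge(C+N-s)^+$, the mean $\E N$ is at least the mean queue length in that system, which has exact order $\sqrt s$ for fixed $\gamma$ \cite{hw}. If $\mu\to\infty$ with $s$, then $\sqrt sR\to\infty$ for every fixed $\gamma$, and hence $(s-\lopt)/\sqrt s\to\infty$.

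We next compare $\lopt$ with the refined rule of \cite[Theorem 8]{jl}. With $\beta$ defined by $G(\beta)=\eps$, that rule can be written as
\begin{equation}\label{rta}
\lambda_\circ=s-\gamma_\circ\sqrt s+r_\circ,\qquad\gamma_\circ=\beta+\eps,\qquad
r_\circ=F(1)+\beta\eps+\frac{\beta^2}3+\frac{2\eps}{3\gamma_\circ}.
\end{equation}
Put $\sigma=1-\eps\gamma_\circ$, which is positive by \eqref{Gprime}, and
\begin{equation}\label{kappa}
\kappa=\Big(\eps+\frac{\eps^2(\gamma_\circ^2-\sigma)}{2\gamma_\circ\sigma}\Big)I-\frac{\sigma}{\gamma_\circ},\qquad
I=\frac1{\Phi(\beta)}\int_{-\infty}^{\beta}\frac{\Phi(y)^2}{\varphi(y)}\,dy .
\end{equation}

\begin{thm}[Optimality gap of the RTA rule]\label{thm:gap}
Let $\eps>0$ and $\bar\mu<\infty$. Then $\kappa>0$ and, for both choices of $Y$ and uniformly in $0<\mu\le\bar\mu$,
\begin{equation}\label{gap}
\lambda_\circ-\lopt=\kappa\mu\sqrt s+O(\mu^2\sqrt s+s^{-1/2}),\qquad s\to\infty .
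\end{equation}
There are also $\eta,K>0$ such that $\lambda_\circ-\lopt\ge\eta\mu\sqrt s-Ks^{-1/2}$ for all large $s$ and all $\mu\le\bar\mu$. Consequently, for a bounded sequence $\mu=\mu_s$, the gap of $\lambda_\circ$ is $O(s^{-1/2})$ if and only if $\mu=O(1/s)$, and it is $O(1)$ if and only if $\mu=O(s^{-1/2})$.
\end{thm}

For instance, $\kappa\approx0.14$ when $\eps=0.05$. With $s=100$ the first term in \eqref{gap} is then about $1.4\mu$, whereas $r_\circ\approx1.63$ for the policy $p_i=0.1$.

\section{Proof of Theorem \ref{thm:cohen}}\label{sec:pcohen}

\subsection{Moment estimates}

In all proofs $(\gamma,\mu)$ lies in a rectangle $\Pi=[\gamma_1,\gamma_2]\times[0,\bar\mu]$ with $\gamma_1>0$, and $\mu>0$ whenever the chain is involved. The letters $K,\eta$ denote positive constants and $m$ an integer exponent. They may change from line to line, but they do not depend on $s$ or on the point of $\Pi$. Put
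\[
\theta=\frac{\gamma_1}2,\qquad w_0=2\Big(\theta+\frac1\theta\Big),\qquad e(k)=(1-\theta\delta)^{(s-k)^+},\qquad
\zeta=w+\mu\delta\sum_{l=-\infty}^{k-1}e(l).
\]
Then $w\le\zeta\le w+\mu/\theta$ for $k\le s$, and $\zeta\ge\mu\delta(n+k-s)$ for $k\ge s$. For $q_i>0$ put $\ell_i=1-\log q_i$. The next three lemmas are proved in the appendix.

\begin{lem}\label{lem:drift}
Let $m\ge2$. Let $V(z)=(A+z)^m$ with $A\ge1$ a sufficiently large constant, or $V(z)=\exp(\vartheta z/\mu)$ with $\vartheta>0$ a sufficiently small constant. Then
\[
\cA V(\zeta)\le\frac\mu2V'(\zeta)\big[-\theta+(w_0-w)(1-e(k))\big],\qquad\cA x^m\le K-\frac m2x^m .
\]
\end{lem}

\begin{lem}\label{lem:ell}
For every $m\ge0$ we have $i+1\le K\ell_i$, $\ p_i\ell_{i+1}^m\le K\ell_i^m$ and $\sum_{l\ge i}(q_l/q_i)\ell_l^m\le K\ell_i^{m+1}$. Terms that refer to discarded levels are read as zero.
\end{lem}

\begin{lem}\label{lem:mom}
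{\rm(i)} The chain is positive recurrent, and $\E(X+\zeta)^m\le K$ for every $m$.\\
{\rm(ii)} For all $\lambda<s$ and $\mu>0$ we have $\Omega\le(1+\mu)\lambda/(s-\lambda)$.\\
{\rm(iii)} For all large $s$ we have $\E[\ell_{C-s}^m;\,C\ge s]\le K$ for every $m$.
\end{lem}

We often use the identity $\E\cA u=0$, which holds when $\E[(1+N)|u(C,N)|]<\infty$. Lemma \ref{lem:mom} gives this integrability for all our test functions.

\subsection{Differences of the Poisson equation}

In the rest of this section and in Section \ref{sec:pbvp} we take $p_0=0$. We write $Z=A+\zeta$, with $A$ as in Lemma \ref{lem:drift}.

Let $h(k,n)$ have polynomial growth in $n$. By \cite{gm}, if $V\ge0$ and $\cA V\le-1-|h|$ outside a finite set, then the Poisson equation $\cA f=\E h-h$ has a solution that is $O(1+V)$. By Lemma \ref{lem:drift} we can take for $V$ a multiple of $Z^m$. So there is a solution $f$ of polynomial growth.

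Extend $f$ by $f(s+1,n)=f(s,n+1)$. Then, for all $0\le k\le s$,
\begin{equation}\label{free}
\cA f=\lambda[f(k+1,n)-f]+\mu n[f(k+1,n-1)-f]+k[f(k-1,n)-f],
\end{equation}
where $f$ stands for $f(k,n)$. Call the operator on the right $\cA^0$, and let $\Delta_k,\Delta_n$ be forward differences. A direct computation gives
\[
\Delta_k\cA^0=(\cA^0-1)\Delta_k,\qquad\Delta_n\cA^0=\cA^0\Delta_n+\mu(\Delta_k-\Delta_n).
\]
Write $f^{ij}=\Delta_k^i\Delta_n^jf$. The functions $f^{0j}$ obey the same extension rule as $f$. Hence, for $i+j\ge1$,
\begin{align}
\cA f^{ij}+j\mu(f^{i+1,j-1}-f^{ij})-if^{ij}&=-h^{ij},&&k\le s-i,\label{diff}\\
f^{1,j-1}(s,n)&=f^{0j}(s,n),&&j\ge1.\label{diffbc}
\end{align}
Such systems satisfy a minimum principle.

\begin{lem}\label{lem:min}
Let $0\le i_0\le i_1\le s+1$ with $i_1\ge1$. For $i_0\le i\le i_1$, let $v_i$ be a function of polynomial growth on $\{k\le\min(s,s+1-i)\}$. Suppose that
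\begin{equation}\label{super}
\cA v_i+\xi_i(v_{i+1}-v_i)-\chi_iv_i\le0,\qquad k\le s-i,
\end{equation}
where $\xi_i\ge0$, $\xi_{i_1}=0$, $\chi_i>0$ for $i\ge1$, and $\chi_0=0<\xi_0$. On the row $k=s+1-i$, $i\ge1$, suppose that $v_i\ge v_{i-1}$ if $i>i_0$ and that $v_i\ge0$ if $i=i_0$. Then all $v_i$ are nonnegative.
\end{lem}

\begin{proof}
Call a triple $(i,k,n)$ interior if $k\le s-i$. Suppose that the infimum of $v$ over all triples is negative. For $m$ large and $\tau>0$ small, $v_i+\tau Z^m$ has a negative minimum. By the boundary assumptions, it is attained at an interior triple. There \eqref{super} forces $\cA Z^m\ge0$, so $w<w_0$ by Lemma \ref{lem:drift}. The set $\{w<w_0\}$ is finite. Letting $\tau\downarrow0$, we find that $v$ itself attains its infimum, again at an interior triple.

At such a triple the three terms in \eqref{super} are nonnegative, so all vanish. Hence $i=0$, $v_1=v_0$ at this point, and $(0,k-1,n)$ is also a minimizer if $k\ge1$. Descending to $k=0$, we find that the interior triple $(1,0,n)$ is a minimizer. But we have just seen that interior minimizers have $i=0$.
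\end{proof}

\subsection{Monotonicity in the retrial rate}

Take $h=n$, and put $U=f^{01}$ and $Q=f^{10}$. By \eqref{diff} and \eqref{diffbc},
\begin{equation}\label{UQ}
\cA U+\mu(Q-U)=-1\ \ (k\le s),\qquad\cA Q=Q\ \ (k<s),\qquad Q=U\ \ (k=s).
\end{equation}
We apply Lemma \ref{lem:min} three times. The pair $(v_0,v_1)=(U-1/\mu,Q)$ gives $U\ge1/\mu$ and $Q\ge0$. Next, $v_1=U-Q$ vanishes at $k=s$ and satisfies $\cA v_1-\mu v_1=-1-Q\le0$ for $k<s$, so $U\ge Q$. It follows that
\[
f^{20}(s-1,n)=U(s,n)-Q(s-1,n)\ge U(s,n)-U(s-1,n)=f^{11}(s-1,n).
\]
With \eqref{diff} and \eqref{diffbc}, this shows that the lemma applies to $(v_0,v_1,v_2)=(f^{02},f^{11},f^{20})$. Altogether,
\begin{equation}\label{signs}
\mu f^{01}\ge1,\qquad f^{10}\ge0,\qquad f^{11}\ge0,\qquad f^{02}\ge0 .
\end{equation}
At $k=s$ the first equation in \eqref{UQ} reads $sf^{11}(s-1,n)=1+\lambda f^{02}(s,n)$. Therefore
\begin{equation}\label{Ugap}
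U(s,n)-U(k,n)\ge1/s,\qquad k<s .
\end{equation}

Let $\mathcal Rf=n\one_{\{k<s\}}[f(k+1,n-1)-f(k,n)]$, and let $\E'$ refer to the retrial rate $\mu'$. For any $h$ of polynomial growth, with Poisson solution $f$ at rate $\mu$, stationarity gives $\E'h-\E h=(\mu'-\mu)\E'\mathcal Rf$. Moments are locally bounded in $\mu'$, so $\E h$ is continuous in $\mu$. Applying this to $\mathcal Rf$ in place of $h$ gives $\partial_\mu\E h=\E\mathcal Rf$. For $h=n$ we obtain
\[
\partial_\mu\Omega=\E N+\mu\E[N(Q-U)(C,N-1)]=-\E[N(\cA U)(C,N-1)],
\]
by \eqref{UQ}. On the other hand,
\[
\cA[nU(k,n-1)]=n(\cA U)(k,n-1)+\lambda\one_{\{k=s\}}U(s,n)-\mu n\one_{\{k<s\}}U(k,n-1).
\]
Take expectations, and use the cut equation $\lambda\PP(C=s,N=n)=\mu(n+1)\PP(C<s,N=n+1)$. With \eqref{Ugap} this gives
\[
\partial_\mu\Omega=\mu\E\big[N\big(U(s,N-1)-U(C,N-1)\big);\,C<s\big]\ge\frac\mu s\E[N;\,C<s]=\frac\lambda sD .
\]

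For completeness we derive the limit. Fix $s$ and $\lambda$ and let $\mu\downarrow0$. By Lemma \ref{lem:mom}(i), all moments of $\mu N$ stay bounded. Let $(C_0,\Xi)$ be a subsequential weak limit of $(C,\mu N)$, and let $\psi$ be smooth with compact support. The test functions $u(k)\psi(\mu n)$ show that, given $\Xi$, the variable $C_0$ has the Erlang loss distribution with load $\lambda+\Xi$. The test function $\mu^{-1}\int_0^{\mu n}\psi$ gives $\E[\psi(\Xi)((\lambda+\Xi)\one_{\{C_0=s\}}-\Xi)]=0$. So $\Xi$ solves \eqref{cohen} almost surely, and $\Omega\to\Omega_0$. \qed

\section{Proof of Proposition \ref{prop:bvp}: existence and bounds}\label{sec:pbvp}

Let $h$ range over a bounded subset of $\cC$. View it as a function of $(k,n)$, and let $f$ solve $\cA f=\E h-h$ as above. We have $|\E h|\le K$ by Lemma \ref{lem:mom}. Put $f_{ij}=\delta^{-i}(\mu\delta)^{-j}f^{ij}$, and define $h_{ij}$ likewise. Up to sign, $h_{ij}$ is an average of $\partial_x^i\partial_w^jh$, so $|h_{ij}|\le K\omega^m$. Equation \eqref{diff} becomes
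\begin{equation}\label{sdiff}
(\cA-i-j\mu)f_{ij}+jf_{i+1,j-1}=-h_{ij},\qquad k\le s-i .
\end{equation}

\begin{lem}\label{lem:factors}
For each $l\ge1$ there are $K,m$ such that, for all large $s$,
\[
\mu|f_{0l}|\le K\omega^m\quad(k\le s),\qquad|f_{ij}|\le K\omega^m\quad(i\ge1,\ i+j=l,\ k\le s+1-i).
\]
\end{lem}

\begin{proof}
We first construct barriers. Let $m\ge2l+2$. By Lemma \ref{lem:drift} there is a constant $K_1$ with
\[
\cA Z^m\le\mu\big[-\theta Z^{m-1}+K_1(1-e(k))\big].
\]
For constants $\tau,K_2>0$ put
\[
V_0=Z^m+\tau\mu x^m+K_2,\qquad V_1=Z^m+\tau x^m-K_1(1-e(k))+K_2 .
\]
These agree at $k=s$. As $l\ge1$ and $m/2\ge l+1$,
\begin{equation}\label{bar0}
\cA V_0+l\mu(V_1-V_0)\le\mu\big[-\theta Z^{m-1}+\tau(K-x^m)\big]\le-\eta\mu\,\omega^{m-1},
\end{equation}
once $\tau$ is small. For $k<s$ we have $\cA e=\theta\delta\,e(k+1)[\lambda+\mu n-k(1-\theta\delta)]\le K\omega$. Hence, once $K_2$ is large,
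\begin{equation}\label{bar1}
\cA V_1-V_1\le K\omega-Z^m-\tau x^m-K_2\le-\eta\,\omega^{m-1}\quad(k<s),\qquad V_1\ge\eta\,\omega^{m-1}.
\end{equation}
Both barriers are at most $K\omega^m$.

We use induction on $l$. For given $l$ we treat $i=l,l-1,\dots,2$ in this order, and then $i=1$ and $i=0$ together. The exponent $m$ is increased at each step.

Let $i\ge2$. Rearranging \eqref{free} gives, for $1\le k\le s+2-i$,
\begin{equation}\label{rearr}
\begin{split}
\cA f_{i-2,j}(k,n)={}&(1-\gamma\delta)f_{ij}(k-1,n)+(x-\gamma)f_{i-1,j}(k-1,n)\\
&+w\,(f_{i-1,j}-\mu f_{i-2,j+1})(k,n-1).
\end{split}
\end{equation}
By \eqref{sdiff}, the left side equals $(i-2+j\mu)f_{i-2,j}-jf_{i-1,j-1}-h_{i-2,j}$, with $\E h$ added if $(i,j)=(2,0)$. Take $k=s+2-i$. This expresses $f_{ij}$ on the row $s+1-i$ through differences of order less than $l$, and every difference with first index zero carries a factor $\mu$. So $|f_{ij}|\le K\omega^{m-1}$ on that row, for $m$ large. The terms $jf_{i+1,j-1}$ and $h_{ij}$ in \eqref{sdiff} have already been bounded. By \eqref{bar1}, Lemma \ref{lem:min} applies to the single function $v_i=KV_1\pm f_{ij}$, with $\chi_i=i+j\mu$ and $K$ large. This bounds $f_{ij}$.

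For $i=0$ and $i=1$, equation \eqref{sdiff} reads
\begin{align*}
\cA(\mu f_{0l})+l\mu(f_{1,l-1}-\mu f_{0l})&=-\mu h_{0l},\\
\cA f_{1,l-1}-(1+(l-1)\mu)f_{1,l-1}&=-h_{1,l-1}-(l-1)f_{2,l-2},
\end{align*}
and $f_{1,l-1}=\mu f_{0l}$ at $k=s$. For $m$ large the right sides are $O(\mu\omega^{m-1})$ and $O(\omega^{m-1})$. By \eqref{bar0} and \eqref{bar1}, Lemma \ref{lem:min} applies to $(v_0,v_1)=K(V_0,V_1)\pm(\mu f_{0l},f_{1,l-1})$. This completes the induction.
\end{proof}

Now fix $(\gamma,\mu)\in\Pi$ with $\mu>0$, normalize $f(s,0)=0$, and let $s\to\infty$. By Lemma \ref{lem:factors}, the difference quotients of all orders are locally bounded in $(x,w)$. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence, a number $c$ and a smooth function $\bar f$ on $[0,\infty)^2$ such that $\E h\to c$ and $f_{ij}\to(-\partial_x)^i\partial_w^j\bar f$ locally uniformly, for all $i,j$. From \eqref{rearr} with $(i,j)=(2,0)$ we get $\cL\bar f=c-h$. From \eqref{diffbc} we get $\cB\bar f=0$ at $x=0$. Thus
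\[
g(x,w)=\int_0^x\bar f_x(y,w)\,dy,\qquad\psi(w)=\mu\bar f_w(0,w)
\]
solve \eqref{bvp} with $b=0$. By Lemma \ref{lem:factors} they lie in a bounded set that does not depend on $(\gamma,\mu)$. A second use of the Arzel\`a--Ascoli theorem, as $\mu\downarrow0$, gives a solution for $\mu=0$ with the same bounds. A general $b$ is reduced to $b=0$ by the substitution $g=\tilde g-xb(w)$.

For $h=w$ and $b=0$ the inequalities \eqref{signs} survive both limits. So there is a solution with
\begin{equation}\label{gsigns}
\psi\ge1,\qquad g_x\le0,\qquad g_{xw}\le0,\qquad g_w\le0,
\end{equation}
where the last inequality follows from the third and $g(0,w)=0$. The remaining assertions of Proposition \ref{prop:bvp} are proved in Section \ref{sec:joint}.

\section{Proof of Theorem \ref{thm:qed}}\label{sec:pqed}

\subsection{A joint expansion}\label{sec:joint}

We return to a general policy. An \emph{observable} is a pair $(h,\mathbf b)$, where $h\in\cC$ and $\mathbf b=(b_i(w))$ is a sequence of smooth functions such that each $w$-derivative is $O((\ell_i+w)^m)$ for some $m$, uniformly in $i$. Bounded sets of observables are defined as for $\cC$. Put
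\[
\langle h,\mathbf b\rangle=\E[h(X,W);\,C<s]+\frac1\delta\sum_i\E[b_i(W);\,C=s+i],\qquad\bar b=\sum_iq_ib_i .
\]
We expand in $\delta$, $\gamma$ and $\mu$ at the same time. For a base point $(\gamma_0,\mu_0)\in\Pi$, where $\mu_0=0$ is allowed, write $t=(\delta,\gamma-\gamma_0,\mu-\mu_0)$.

\begin{prop}\label{prop:joint}
There are bounded coefficients $c_\alpha$, $\alpha\in\mathbb Z_+^3$, which do not depend on $t$, such that for every $M\ge0$ and all large $s$
\[
\langle h,\mathbf b\rangle=\sum_{|\alpha|<M}c_\alpha t^\alpha+O(|t|^M).
\]
The bounds are uniform over base points, over $(\gamma,\mu)\in\Pi$ with $\mu>0$, and over bounded sets of observables. The constant term is the number $c$ in \eqref{bvp}, taken at the base point with data $(h,\bar b)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:ell}, $\bar b\in\cC$. Let $(c,g,\psi)$ solve \eqref{bvp} at the base point with data $(h,\bar b)$, with the bounds of Section \ref{sec:pbvp}. Put
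\[
d_i=\psi+\sum_{l\ge i}\frac{q_l}{q_i}\,b_l,\qquad S_i=d_1+\dots+d_i,\qquad S_0=0 .
\]
Then
\begin{equation}\label{layer0}
p_id_{i+1}+(1-p_i)\psi-d_i=-b_i,\qquad d_0=-g_x(0,\cdot).
\end{equation}
By Lemma \ref{lem:ell}, the sequences $d_i$, $S_i$ and $p_id_{i+1}$ satisfy the growth condition for observables. We use the test function
\[
u(k,n)=\frac1\mu\int_0^w\psi(y)\,dy+g(x,w)+\delta S_{(k-s)^+}(w),
\]
in which $\mu$ is the actual retrial rate. Let $\psi_\pm=\int_0^1\psi(w\pm\tau\mu\delta)\,d\tau$. For $k<s$,
\begin{equation}\label{bulk}
\begin{split}
\cA u={}&\delta^{-2}\big\{(1-\gamma\delta)[g(x-\delta,w)-g]+(1-x\delta)[g(x+\delta,w)-g]\big\}\\
&+\delta^{-1}w\,[g(x-\delta,w-\mu\delta)-g]-w\psi_- .
\end{split}
\end{equation}
For $k=s+i$,
\begin{equation}\label{layer}
\begin{split}
\delta\cA u={}&(1-\gamma\delta)\big\{p_id_{i+1}+(1-p_i)[\psi_++S_i(w+\mu\delta)-S_i]\big\}\\
&+\delta wp_i\big\{S_{i+1}(w-\mu\delta)-S_i-\psi_-\big\}-\tilde d_i,
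\end{split}
\end{equation}
where $\tilde d_i=d_i$ for $i\ge1$ and $\tilde d_0=-g(\delta,w)/\delta$. Functions without arguments are evaluated at $(x,w)$. Terms with a factor $w$ are absent when $n=0$, so all arguments are nonnegative.

Expand \eqref{bulk} and \eqref{layer} in $\delta$ by Taylor's theorem. The coefficients are polynomials in $\gamma$ and $\mu$, which we expand around the base point. At $t=0$ the right side of \eqref{bulk} is $\cL g-w\psi=c-h$. At $\delta=0$ the right side of \eqref{layer} is $-b_i$ by \eqref{layer0}, \emph{for all} $\gamma$ and $\mu$. So every further term of \eqref{layer} contains a factor $\delta$. We obtain
\begin{align}
h+\cA u-c&=\sum_{0<|\alpha|\le M}t^\alpha h_\alpha+O(|t|^{M+1}\omega^m),&&k<s,\label{exp1}\\
b_i+\delta(\cA u-c)&=\sum_{0<|\alpha|\le M}t^\alpha b_{\alpha,i}+O\big(\delta|t|^M(\ell_i+w)^m\big),&&k=s+i,\label{exp2}
\end{align}
where the $(h_\alpha,\mathbf b_\alpha)$ do not depend on $t$ and lie in a bounded set of observables. Divide \eqref{exp2} by $\delta$ and take expectations. By $\E\cA u=0$, Lemma \ref{lem:mom} and the boundedness of $|t|$,
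\begin{equation}\label{rec}
\langle h,\mathbf b\rangle=c+\sum_{0<|\alpha|\le M}t^\alpha\langle h_\alpha,\mathbf b_\alpha\rangle+O(|t|^M).
\end{equation}
For $M=0$ this says that $\langle h,\mathbf b\rangle=O(1)$. The general case follows by induction on $M$: insert in \eqref{rec} the expansion of $\langle h_\alpha,\mathbf b_\alpha\rangle$ of order $M-|\alpha|$.
\end{proof}

The argument applies to any solution of \eqref{bvp} in $\cC$, and shows that $\langle h,\mathbf b\rangle\to c$ as $t\to0$. Take $p_0=0$ and $b_0=b$. It follows that $c$ is unique, that it is linear in $(h,b)$, and that it is nonnegative when $h,b\ge0$. This finishes the proof of Proposition \ref{prop:bvp}.

Any pair $g,\psi\in\cC$ with $g(0,\cdot)=0$ solves \eqref{bvp} with $c=0$ for suitable data. The choices $(g,\psi)=(v-v(0,\cdot),\mu v_w(0,\cdot))$ and $g=0$ therefore give
\begin{equation}\label{bar}
\pi(\cL v)+\nu(\cB v(0,\cdot))=0,\qquad\nu(\psi)=\pi(w\psi),
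\end{equation}
for all $v(x,w)$ and $\psi(w)$ in $\cC$.

\subsection{The coefficients}

By \eqref{balance} and the definitions,
\begin{equation}\label{perf}
\begin{aligned}
\delta\Omega&=\langle w,0\rangle+\delta\langle0,w\rangle,&\sqrt sD&=\langle0,1\rangle,\\
\sqrt sR&=\frac{\delta\Omega}{1-\gamma\delta+\delta^2\Omega},\qquad&\sqrt sR_1&=\frac{\delta\Omega-\delta\langle0,(1-p_i)w\rangle}{1-\gamma\delta}.
\end{aligned}
\end{equation}
So all four quantities have joint expansions. Taking $(\gamma,\mu)$ itself as the base point gives the expansions in Theorem \ref{thm:qed}. The leading terms are as stated, because $\nu(1)=\pi(w)$ and $\sum_iq_i=1+F(1)$.

From now on $h=w$ and $\mathbf b=0$, so that $d_i=\psi$. The coefficients of $\delta$, $\gamma-\gamma_0$ and $\mu-\mu_0$ in \eqref{exp1} are $h_1$, $g_x$ and $-wg_w$. The last two monomials do not occur in \eqref{exp2}. Let $\delta\to0$ in the expansions of orders $1$ and $2$. This shows that $a_0$ is continuous, and then that it is differentiable with the partial derivatives in \eqref{deriv}.

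To find $a_1$, add $w$ to the coefficient of $\delta$ in \eqref{exp2}, as \eqref{perf} requires. The result is
\[
w-c-\gamma\psi+(1-p_i)(i+\tfrac12)\mu\psi'+\tfrac12g_{xx}(0,w)\one_{\{i=0\}} .
\]
At $x=0$, problem \eqref{bvp} gives $\psi=-g_x$ and $g_{xx}=\gamma\psi+c-w$. Also $\sum_iq_i(1-p_i)(i+\frac12)=F(1)+\frac12$. So the sum of the last display with weights $q_i$ is
\[
(F(1)+\tfrac12)\big(\mu\psi'-g_{xx}(0,w)\big)=-(F(1)+\tfrac12)\,\cB g_x(0,w).
\]
Differentiating \eqref{bvp} in $x$ gives $\cL g_x=g_x$, so $\nu(\cB g_x(0,\cdot))=-\pi(g_x)$ by \eqref{bar}. This proves \eqref{a01}.

Next let $\mu=0$, with general data $(h,b)$. For fixed $w$, integrate \eqref{bvp} over $x\ge0$ against the density $\varphi(\gamma-w-x)/\Phi(\gamma-w)$, and let $\hat h(w)$ be the resulting mean of $h$. We get
\begin{equation}\label{avg}
G(\gamma-w)\big(\psi(w)+b(w)\big)-w\psi(w)=c-\hat h(w).
\end{equation}
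At $w=a_\infty(\gamma)$ the terms with $\psi$ cancel. Hence $\pi(h)=\hat h(a_\infty(\gamma))$, and in particular $a_0(\gamma,0)=a_\infty(\gamma)$.

For general $\mu$, choose $g$ as in \eqref{gsigns}. Then $\partial_\mu a_0\ge0$, so $a_0\ge a_\infty$. The bound $a_0\le(1+\mu)/\gamma$ follows from Lemma \ref{lem:mom}(ii). Finally, put $Q=-g_x\ge0$ and $v=xQ^3$. Then $\cB v=\psi^3\ge1$ at $x=0$, and $\cL v=Q\tilde v$ with $\tilde v$ in a bounded subset of $\cC$. By \eqref{bar} and the Cauchy--Schwarz inequality,
\[
a_\infty(\gamma)\le\nu(1)\le\nu(\psi^3)=-\pi(Q\tilde v)\le\pi(Q)^{1/2}\pi(Q\tilde v^2)^{1/2}\le K\pi(Q)^{1/2}.
\]
Therefore
\begin{equation}\label{slope}
\partial_\gamma a_0\le-\eta\quad\text{on }\Pi .
\end{equation}
This completes the proof of Theorem \ref{thm:qed}. \qed

\section{Proof of results on dimensioning}\label{sec:pdim}

\subsection{Proof of Theorem \ref{thm:staff}}

Choose $0<\gamma_1<\gamma_*(\eps,0)$ and $\gamma_2>(1+\bar\mu)/\eps$. For $\mu\le\bar\mu$, the number $\gamma_*$ then stays in a compact subset of $(\gamma_1,\gamma_2)$. By \eqref{balance} we have $Y\le\Omega/\lambda$. So Lemma \ref{lem:mom}(ii) gives $\sqrt sY\le(1+\mu)/\gamma<\eps$ for all $\gamma\in[\gamma_2,\sqrt s)$. On $[\gamma_1,\gamma_2]$ we have $\sqrt sY=a_0+O(\delta)$. With \eqref{slope}, this shows that
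\[
r_{\rm opt}:=\lopt-s+\gamma_*\sqrt s=O(1),
\]
which is the case $M=0$.

Let $M\ge1$, and let $\lambda=s-\gamma_*\sqrt s+r$ with $r$ in a bounded interval. Use the joint expansion of $\sqrt sY$ of order $M+1$ at the base point $(\gamma_*,\mu)$, with $t=(\delta,-r\delta,0)$. It gives
\begin{equation}\label{poly}
\frac{\sqrt sY-\eps}{\delta}=c_{100}-c_{010}\,r+\delta\,\mathcal P(\delta,r)+O(\delta^M),
\end{equation}
where $\mathcal P$ is a polynomial with bounded coefficients and $c_{010}=\pi(g_x)\le-\eta$. Every neighbourhood of $\lopt$ contains loads with $\sqrt sY\le\eps$ and loads with $\sqrt sY>\eps$. So the polynomial part of \eqref{poly} is $O(\delta^M)$ at $r=r_{\rm opt}$.

For small $\delta$, the derivative of this polynomial in $r$ is at least $\eta/2$. By the implicit function theorem it has a zero $r(\delta)$, which is smooth near $\delta=0$ with derivatives bounded uniformly in $\mu$. Hence $r_{\rm opt}=r(\delta)+O(\delta^M)$, and Taylor's theorem gives the expansion, with $r_0=c_{100}/c_{010}$. By \eqref{perf}, $\sum_iq_i(1-p_i)=1$ and $\nu(w)=\pi(w^2)$, we have $c_{100}=a_1+\gamma_*\eps-m_2$. Now \eqref{a01} gives \eqref{r0}. \qed

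\subsection{Proof of Theorem \ref{thm:gap}}

We have $\gamma_*(\eps,0)=\gamma_\circ$, and $\gamma_*$ is Lipschitz in $\mu$ by \eqref{deriv} and \eqref{slope}. So $\gamma_{\rm opt}=(s-\lopt)/\sqrt s$ satisfies $\gamma_{\rm opt}-\gamma_\circ=O(\mu+\delta)$. Use the joint expansion of order $2$ at the base point $(\gamma_\circ,0)$. As in the preceding proof,
\begin{equation}\label{lin}
c_{100}\,\delta+c_{010}(\gamma_{\rm opt}-\gamma_\circ)+c_{001}\,\mu=O(\mu^2+\delta^2).
\end{equation}
Here $c_{010}=\pi(g_x)$, $c_{001}=-\pi(wg_w)$, and $c_{100}/c_{010}$ is the right side of \eqref{r0} at $\mu=0$. We compute these numbers, writing $\gamma$ for $\gamma_\circ$.

Let $\cM=1/G$, so that $\cM'(y)=1+y\cM(y)$. For $\mu=0$, \eqref{bvp} is an ordinary differential equation in $x$. By \eqref{avg}, its only solution in $\cC$ for $h=w$ and $b=0$ is given by
\[
\psi(w)=\frac{w-\eps}{w-G(\gamma-w)},\qquad g_x=-\psi(w)\,G(\gamma-w)\,\cM(\gamma-w-x).
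\]
From \eqref{Gprime} we get $G'(\beta)=-\eps\gamma$ and $G''(\beta)=\eps(\gamma^2-\sigma)$. Hence $\psi(\eps)=1/\sigma$ and $\psi'(\eps)=\eps(\gamma^2-\sigma)/(2\sigma^2)$.

Under $\pi$ we have $w=\eps$, and $y=\beta-x$ has density $\varphi(y)/\Phi(\beta)$ on $(-\infty,\beta]$. In particular $m_2=\eps^2$ for both choices of $Y$. Using $\int_{-\infty}^\beta\Phi=\gamma\Phi(\beta)$ and integration by parts, we find $\pi(g_x)=-\eps\gamma/\sigma$ and
\[
\pi(h_1)=-\frac{\eps}{2\sigma\Phi(\beta)}\int_{-\infty}^\beta(2\beta-y)\big(\varphi(y)+y\Phi(y)\big)\,dy
=-\frac\eps\sigma\Big(\frac\gamma6+\frac{\beta(1+\beta\gamma)}3\Big).
\]
Therefore
\[
\frac{c_{100}}{c_{010}}=F(1)+\frac23+\frac{\beta(1+\beta\gamma)}{3\gamma}-\frac{\beta\sigma}\gamma=r_\circ .
\]
Next,
\begin{equation}\label{gxw}
-g_{xw}(x,\eps)=A_1\cM(y)-\frac\eps\sigma\cM'(y),\qquad A_1=\frac{\eps^2(\gamma^2-\sigma)}{2\sigma^2}+\frac{\eps\gamma}\sigma .
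\end{equation}
Since $g_w(0,w)=0$ and $\int_{-\infty}^\beta\cM'\Phi=\sigma\Phi(\beta)/\eps$,
\[
c_{001}=-\eps\int_0^\infty g_{xw}(x,\eps)\frac{\Phi(\beta-x)}{\Phi(\beta)}\,dx=\eps(A_1I-1).
\]
So $-c_{001}/c_{010}=\sigma(A_1I-1)/\gamma=\kappa$, and \eqref{lin} is \eqref{gap}. The function \eqref{gxw} is nonnegative by \eqref{gsigns}. It does not vanish identically, because $\cM(y)\sim1/|y|$ as $y\to-\infty$, so that $\cM$ is not an exponential. Hence $\kappa>0$.

For $\mu\le\mu_1$, with $\mu_1>0$ small, the lower bound follows from \eqref{gap}. Together with Theorem \ref{thm:staff}, this also gives $\gamma_*(\eps,\mu_1)>\gamma_\circ$. For $\mu_1\le\mu\le\bar\mu$, Theorem \ref{thm:staff} and the monotonicity of $\gamma_*$ give $\lambda_\circ-\lopt\ge(\gamma_*(\eps,\mu_1)-\gamma_\circ)\sqrt s-K$, which is at least $\eta\mu\sqrt s$ for large $s$. The last assertion follows from the lower bound and \eqref{gap}. \qed

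\appendix
\section{Remaining proofs}

\noindent{\bf Proof of Lemma \ref{lem:drift}.}
Choose $A$ or $\vartheta$ so that $\mu|V''(z+y)|\le\min(1,\theta/2)V'(z)$ for $z\ge0$ and $|y|\le\mu\delta$. Under any policy, a new arrival raises $\zeta$ by $\mu\delta e(k)$, a departure lowers it by $\mu\delta e(k-1)$, and a successful retrial lowers it by $\mu\delta(1-e(k))$. Write $e=e(k)$. By Taylor's theorem, the retrials contribute at most $-\frac12\mu V'(\zeta)w(1-e)$ to $\cA V(\zeta)$. The other transitions contribute at most
\[
\mu V'(\zeta)\big[\delta\big(\lambda e(k)-\min(k,s)e(k-1)\big)+\theta/2\big]\le\mu V'(\zeta)\big[(x+\theta-\gamma)e+\theta/2\big].
\]
The inequality $jr^j\le(1-r^j)/(1-r)$, with $r=1-\theta\delta$ and $j=(s-k)^+$, gives $xe\le(1-e)/\theta$. Since $\gamma\ge2\theta$, we get $(x+\theta-\gamma)e\le-\theta+\frac12w_0(1-e)$. This proves the first bound.

For $k<s$, retrials only lower $x$, and Taylor's theorem gives
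\[
\cA x^m\le m(\gamma-x)x^{m-1}+m(m-1)(x+1)^{m-2}\le K-\tfrac m2x^m .
\]
For $k\ge s$ we have $x=0$ and $\cA x^m\le s\delta^m\le1$. \qed

\medskip\noindent{\bf Proof of Lemma \ref{lem:ell}.}
Condition \eqref{condP} and $\ell_i\ge1$ give $\ell_i\ge\eta(i+1)$. Next, $p_i\ell_{i+1}^m=p_i(\ell_i-\log p_i)^m\le K\ell_i^m$. For $l\ge i$,
\[
\frac{q_l}{q_i}\ell_l^m=e^{-(\ell_l-\ell_i)}\ell_l^m\le K\ell_i^me^{-(\ell_l-\ell_i)/2}\le K\ell_i^m\min\big(1,e^{(\ell_i-\eta l)/2}\big).
\]
The sum of these minima over $l$ is $O(\ell_i)$. \qed

\medskip\noindent{\bf Proof of Lemma \ref{lem:mom}.}
(i) The chain does not explode, because $k+n$ increases only at rate $\lambda$. Let $\zeta_0=w_0+\bar\mu/\theta$ and $V=\exp(\vartheta(\zeta-\zeta_0)/\mu)$. Lemma \ref{lem:drift} gives
\[
\cA V\le-\tfrac12\vartheta\theta\,V+\tfrac12\vartheta w_0\,\one_{\{k<s,\ w<w_0\}},
\]
and the indicated set is finite. The Foster--Lyapunov criterion \cite{mt} gives positive recurrence and
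\begin{equation}\label{expmom}
\E\exp(\vartheta(\zeta-\zeta_0)/\mu)\le w_0/\theta .
\end{equation}
As $\mu\le\bar\mu$, this bounds all moments of $\zeta$. The moments of $X$ are bounded by Lemma \ref{lem:drift} and $\E\cA x^m=0$.

\smallskip
(ii) We adapt the classical moment identity for the $M/M/s$ retrial queue \cite{ft}. Let $J=(s-C)^+$ and $T=C+N-s$. The test function $T$ gives $\E J=s-\lambda$. The test functions $T(T-1)/2$ and $J(J+1)/2$ then give, respectively,
\[
(s-\lambda)\,\E[N+(C-s)^+]=\E[JN]+\lambda-\operatorname{Var}J,\qquad\mu\E[JN]\le\lambda-\operatorname{Var}J .
\]
Hence $(s-\lambda)\Omega\le(1+\mu)\lambda$.

\smallskip
(iii) Let $z_i=\PP(C=s+i)$ and $y_i=1-\log z_i$. Jensen's inequality and \eqref{expmom} give
\begin{equation}\label{cond}
\E[\zeta\mid C=s+i]\le K(1+\mu y_i).
\end{equation}
The cut equation $sz_{i+1}=p_i\E[\lambda+\mu N;\,C=s+i]$ now gives $z_{i+1}\le p_iz_i(1+K\delta(1+\mu y_i))$, and so
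\[
y_{i+1}\ge(1-K\mu\delta)y_i+(\ell_{i+1}-\ell_i)-K\delta .
\]
Let $L=\lceil1/(\mu\delta)\rceil$, so that $L\ge\sqrt s/\bar\mu$. For large $s$ we have $(1-K\mu\delta)^L\ge\eta$. Iterating from $y_0\ge\ell_0$ and using Lemma \ref{lem:ell}, we obtain for large $s$
\begin{equation}\label{near}
y_i\ge\eta\ell_i-K\delta i\ge\tfrac12\eta\ell_i,\qquad i\le L .
\end{equation}

For the remaining levels, use the test function $(n+k-s)\one_{\{k>s+l\}}$. It gives
\[
(s-\lambda)\PP(C>s+l)\le p_l\,\E[(\lambda+\mu N)(N+l+1);\,C=s+l].
\]
On $\{C=s+l\}$ we have $N+l\le L\zeta$ and $\lambda+\mu N\le s(1+\zeta)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{far}
z_i\le KL^2p_l\,z_l^{1/2},\qquad l<i .
\end{equation}
Let $i>L$. Taking $l=L$ in \eqref{far} and using \eqref{near}, we get $y_i\ge\eta L$ for large $s$. Then \eqref{far} gives $-\log p_l\le Ky_i$ for every $l<i$. Also $\zeta\ge i/L$ on $\{C=s+i\}$, so \eqref{cond} gives $i\le KLy_i\le Ky_i^2$. Hence $\ell_i=1-\sum_{l<i}\log p_l\le Ky_i^3$.

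Together with \eqref{near}, this shows that $z_i\le\exp(1-\eta\ell_i^{1/3})$ for all $i$. Therefore $\sum_iz_i\ell_i^m\le K\sum_i\ell_i^{-2}\le K$, by Lemma \ref{lem:ell}. \qed

\end{document}
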